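\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\restate}[2]{\medskip\noindent{\bf #1 (restated).} {\sl #2}\medskip}

\title{Systems of linear forms in fixed characteristic:\\ Behrend-type constructions and the slice rank threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In fixed characteristic, the slice rank method gives a power saving for multicolored solution-free sets of every system of $m$ linear forms of rank $k$ with $m<2k$. We prove that this threshold is sharp. For almost every system with $m\ge 2k$ over a field of order $N=p^s$, with $p$ fixed, there are multicolored solution-free sets of size $N^{1-o(1)}$.

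For patterns $x+a_1y,\ldots,x+a_my$ in $\F_2[t]$ we obtain a complete dichotomy. Three-term patterns have a power saving, while every pattern with four or more distinct terms has multicolored solution-free sets of size $N\exp(-O((\log N)^{2/3}))$ among the $N=2^n$ polynomials of degree less than $n$. As an application, the arithmetic removal lemma in $\F_q[t]$, which has polynomial bounds for one equation, fails to have them for two equations in four unknowns.
\end{abstract}

\section{Introduction}

Higher-order Fourier analysis gives a qualitative description of the density of any fixed linear structure in a subset of $\F_p^n$. The equidistribution theorem of Hatami, Hatami and Lovett~\cite{HHL} supplies this description for arbitrary systems of linear forms, and it is an ingredient in the characterization of testable linear-invariant properties~\cite{TZ}. The bounds obtained through regularity are very weak, and a central problem is to decide which of the qualitative theorems hold with polynomial bounds. The Gowers--Wolf theorem on true complexity does, as Manners~\cite{Man} showed.

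This paper concerns the same problem for the arithmetic removal lemma~\cite{KSV,Sha}. That lemma says that sets containing many \emph{disjoint} copies of a linear structure contain a positive proportion of all its copies. In the integers, Behrend's construction~\cite{Beh} excludes polynomial bounds already for one equation in three unknowns. In fixed characteristic the situation is different. Building on Croot, Lev and Pach~\cite{CLP} and Ellenberg and Gijswijt~\cite{EG}, Fox, Lov\'asz and Sauermann~\cite{FL,FLS} proved polynomial bounds for every single equation. We ask how far this phenomenon extends.

\paragraph{Induced matchings and the slice rank threshold.}
The extreme case of the removal lemma is a family of disjoint solutions whose entries cannot be recombined into any further solution. Such a family is called a multicolored solution-free set, or an \emph{induced matching}. For one equation in three unknowns, the largest induced matching in $\F_p^n$ has size $p^{(1-c_p+o(1))n}$ with $c_p>0$~\cite{BCC,KSS}. Tao's slice rank argument~\cite{Tao} gives a power saving for $m$ forms of rank $k$ whenever
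\begin{equation}\label{eq:threshold}
m<2k,
\end{equation}
that is, whenever there are more than twice as many unknowns as equations. See Sauermann~\cite{Sau} and Gijswijt~\cite{Gij} for this statement and its refinements. The same condition appears in the Fourier-analytic work of Liu, Spencer and Zhao~\cite{LSZ} on $\F_q[t]$.

The first case outside \eqref{eq:threshold} is that of four-term patterns, where $m=4$ and $k=2$. Karingula and Lovett~\cite{KL} recently showed that natural classes of tensors attached to longer progressions have slice rank too large to give a saving. Such a result leaves open whether the multicolored bound itself is true, and whether another notion of rank could prove it. Indeed, a new rank has since been used for four-term progressions in $\Z_4^n$~\cite{Z4}. We show that beyond \eqref{eq:threshold} the multicolored bound is in general false.

\paragraph{Patterns with four or more terms.}
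Consider a pattern $x+a_1y,\ldots,x+a_my$ in $\F_q[t]$, the function field analogue of a pattern in $\Z$. In Theorem~\ref{thm:poly} we construct induced matchings of size $q^n\exp(-O(n^{2/3}))$ among the polynomials of degree less than $n$, provided that some four of the $a_i$ have a non-constant cross-ratio. In $\F_2[t]$ any four distinct points have this property, so there the pattern has a power saving exactly when it has at most three terms.

\paragraph{General systems.}
In Theorem~\ref{thm:generic} we show that \eqref{eq:threshold} is the correct threshold in every rank. Over a field of order $N=p^s$, every system with $m<2k$ has only induced matchings of size $O(N^{1-c})$, with $c$ independent of $s$. Almost every system with $m\ge 2k$ has one of size $N^{1-o(1)}$.

\paragraph{Layered cycles.}
Suppose that $2k$ parties sit around a cycle and each two neighbors share a variable. Since the variables can be relabeled by integers, Behrend's construction gives a nearly perfect induced matching. This is the idea of Ruzsa and Szemer\'edi~\cite{RS}; see Alon~\cite{Alon} for longer cycles and Vrana and Christandl~\cite{VC} for general graphs. Pairwise independent linear forms share no variable, so the idea appears not to apply to them. Our observation is that after a mild restriction they share a thin cycle of variables, and that fixing this cycle uncovers another one behind it. We pay for the restriction once and then use Behrend's construction in every layer. For four forms, the underlying linear algebra resembles the chains in the classification of four subspaces~\cite{GP}.

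\paragraph{What we do not prove.}
Our construction gives nothing when all cross-ratios lie in the prime field. In particular it does not settle the case of ordinary four-term progressions in $\F_p^n$. It is also essentially multicolored: it does not produce one large set without nontrivial copies of a pattern.

\section{Notation and Preliminaries}

Fix a prime $p$. Throughout, $K$ is a field of characteristic $p$ and $V$ is a vector space over $K$. We need two cases. In the first, $K=\F$ is finite and $V=\F^n$. In the second, $K=V=\F_q(t)$, and $G_n$ denotes the set of polynomials of degree less than $n$. We write $[m]=\{1,\ldots,m\}$.

A linear form $L\in K^k$ maps $X=(x_1,\ldots,x_k)\in V^k$ to $L(X)\in V$. A \emph{system} $\cL=(L_1,\ldots,L_m)$ in $k$ variables consists of $m\ge2$ nonzero forms that span $K^k$. Its \emph{solutions} are the tuples $(L_1(X),\ldots,L_m(X))$ with $X\in V^k$.

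\subsection{Induced Matchings}

\begin{definition}[Induced matching]
A set $\cM\subseteq V^k$ is an \emph{induced matching} for $\cL$ if, whenever $X\in V^k$ and $X^1,\ldots,X^m\in\cM$ satisfy
\[
L_i(X)=L_i(X^i)\qquad\text{for all } i\in[m],
\]
we have $X^1=\cdots=X^m$. For a finite set $G\subseteq V$, let $\nu(\cL,G)$ be the largest size of an induced matching with $L_i(\cM)\subseteq G$ for all $i$.
\end{definition}

Every $L_i$ is injective on an induced matching, so $\nu(\cL,G)\le|G|$. The product $L_1(\cM)\times\cdots\times L_m(\cM)$ contains exactly $|\cM|$ solutions. They are \emph{disjoint}, meaning that any two differ in every coordinate. Being an induced matching is preserved by invertible changes of variables and by multiplying the forms by nonzero scalars.

\begin{definition}[Cross-ratio]
Let $L_1,\ldots,L_4$ be pairwise non-proportional forms in two variables. Write $L_3=\alpha L_1+\beta L_2$ and $L_4=\gamma L_1+\delta L_2$. Their \emph{cross-ratio} is $\lambda=\alpha\delta/(\beta\gamma)\in K\setminus\{0,1\}$.
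\end{definition}

In the variables $x=\alpha L_1$ and $y=\beta L_2$, the four forms are nonzero multiples of
\begin{equation}\label{eq:normal}
x,\qquad y,\qquad x+y,\qquad x+\lambda y .
\end{equation}
For $L_i=x+a_iy$ we have $\lambda=\frac{(a_3-a_2)(a_4-a_1)}{(a_3-a_1)(a_4-a_2)}$. When we say that four forms have a given cross-ratio, it is understood that they are pairwise non-proportional.

\subsection{The Slice Rank Bound}

The following bound is known, and we use it only for comparison. It is usually stated for coefficients in $\F_p$, so we recall the proof.

\begin{theorem}[\cite{CLP,EG,Tao}]\label{thm:slice}
Let $G\subseteq V$ be an $\F_p$-subspace of dimension $d$. If the solutions of $\cL$ in $G^m$ form an $\F_p$-subspace of codimension at most $\gamma md$, where $\gamma<1/2$, then
\[
\nu(\cL,G)\le m\,p^d\,e^{-2(1/2-\gamma)^2d}.
\]
\end{theorem}

\begin{proof}
The indicator function of the solutions is a polynomial over $\F_p$ of degree at most $(p-1)\gamma md$, with individual degrees less than $p$. Each of its monomials has degree at most $(p-1)\gamma d$ in one of the $m$ blocks of variables. By Hoeffding's inequality, a block has at most $p^de^{-2(1/2-\gamma)^2d}$ monomials of such degree. This bounds the slice rank. An induced matching gives a diagonal subtensor, whose slice rank equals its size~\cite{Tao}.
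\end{proof}

For $G=\F^n$ the codimension is $(m-k)d$, and for $G=G_n$ it is $(m-k)d+O_{q,\cL}(1)$. In both cases \eqref{eq:threshold} gives a power saving whose exponent depends only on $p$ and $m$.

\subsection{Behrend Sets and Cycles}

We use Behrend's construction in the following form~\cite{Beh,Alon}. For $r\ge3$ and $H\ge1$, there is a set $B\subseteq\{0,\ldots,H-1\}$ of size at least $H\exp(-O_r(\sqrt{\log H}))$ in which the equation $b_1+\cdots+b_{r-1}=(r-1)b_r$ forces $b_1=\cdots=b_r$. The next lemma is its standard consequence.

\begin{lemma}[\cite{RS,Alon}]\label{lem:cycle}
Let $r\ge 3$ and let $Z$ be a set of size $M\ge2$. There is $C\subseteq Z^r$ with
\[
M^2\exp(-O_r(\sqrt{\log M}))\le |C|\le M^2
\]
and the following property. If $z\in Z^r$ and $c^1,\ldots,c^r\in C$, and for each $i$ the tuples $z$ and $c^i$ agree in positions $i$ and $i+1$ (modulo $r$), then $c^1=\cdots=c^r=z$.
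\end{lemma}

\begin{proof}
Label $Z$ by $\{0,\ldots,M-1\}$ and take $B$ as above with $H=\lfloor M/2r\rfloor+1$. Let $C$ consist of the tuples $(a+b,a+2b,\ldots,a+rb)$ with $0\le a<M/2$ and $b\in B$. Suppose that $c^i$ has parameters $(a_i,b_i)$. Then $z_{i+1}-z_i=b_i$ for $i<r$, and $z_r-z_1=(r-1)b_r$. Hence all the $b_i$ equal some $b$, and $a_i=z_i-ib=z_1-b$ for every $i$.
\end{proof}

\section{Main Results}

\subsection{Patterns with Four or More Terms}

\begin{theorem}[Function fields]\label{thm:poly}
Let $\cL$ be a system in two variables over $\F_q(t)$, four of whose forms have a cross-ratio outside $\F_q$. There is a constant $C=C(q,\cL)$ such that for all $n\ge1$,
\[
\nu(\cL,G_n)\ge q^n\exp(-Cn^{2/3}).
\]
\end{theorem}

A cross-ratio is never $0$ or $1$. Together with Theorem~\ref{thm:slice}, this gives a classification without exceptions when $q=2$.

\begin{corollary}[Dichotomy in {$\F_2[t]$}]
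Let $a_1,\ldots,a_m\in\F_2[t]$ be distinct, and let $\cL=(x+a_iy)_{i\in[m]}$. If $m=3$, then $\nu(\cL,G_n)=O(2^{(1-c)n})$ for an absolute constant $c>0$. If $m\ge4$, then $\nu(\cL,G_n)\ge2^{n-O(n^{2/3})}$.
\end{corollary}

Over a finite field, the relevant quantity is the degree of the cross-ratio.

\begin{theorem}[Finite fields]\label{thm:field}
Let $\cL$ be a system of $m$ forms in two variables over a finite field $\F$, four of which have a cross-ratio of degree $s$ over $\F_p$. With $N=|\F|^n$ and $C=C(p,m)$,
\[
\nu(\cL,\F^n)\ge N^{1-2/s}\exp(-C(\log N)^{2/3}).
\]
If $m=4$, then $2/s$ can be replaced by $1/s$.
\end{theorem}

For example, if $s$ is prime, then every pattern with four distinct terms in $\F_{2^s}$ has an induced matching of size $2^{s-O(s^{2/3})}$. Both theorems are proved in Section~\ref{sec:two}.

\begin{remark}
Induced matchings can be defined for any additive maps. The fixed progression $x,\ x+y,\ x+y^p,\ x+y^{p^2}$ in $\F_{p^s}$ then has one of size $p^{s-O(s^{2/3})}$. Indeed, by the normal basis theorem, $\F_{p^s}$ is isomorphic to $\F_p[t]/(t^s-1)$ as a module, with $t$ acting as the Frobenius map. Apply Theorem~\ref{thm:poly} in $G_{s-2}$ to the coefficients $0,1,t,t^2$, whose cross-ratio is $t/(t+1)$. By comparing degrees, a solution modulo $t^s-1$ with entries in $G_{s-2}$ is a solution in $\F_p[t]$.
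\end{remark}

\subsection{Sharpness of the Threshold}

\begin{theorem}[General systems]\label{thm:generic}
Fix $p$, $k\ge2$ and $m\ge2k$, and let $q=p^s$. As $s\to\infty$, all but a $q^{-1+o(1)}$ fraction of the systems $\cL$ of $m$ forms in $k$ variables over $\F_q$ satisfy, for every $n\ge1$,
\[
\nu(\cL,\F_q^n)\ge q^{(1-\eta)n},\qquad\text{where }\eta=O_{p,m}\big(s^{-1/(k^2+1)}\big).
\]
\end{theorem}

In contrast, when $m<2k$, Theorem~\ref{thm:slice} gives $\nu(\cL,\F_q^n)\le m\,q^{(1-c)n}$ for every system, with $c=c(p,m)>0$. Translation invariance does not change the picture. For almost every system we may divide each $L_i$ by $L_i(1,\ldots,1)$, which makes the system translation invariant and preserves $\nu$. Theorem~\ref{thm:generic} is proved in Section~\ref{sec:generic}.

\subsection{On the Removal Lemma and Rank Methods}

For three-term patterns in $\F_q[t]$, the theorem of Fox and Lov\'asz~\cite{FL} shows that $\eps q^n$ disjoint solutions force $\Omega(\eps^{O(1)}q^{2n})$ solutions. This fails with a fourth term. The deduction below is the usual blow-up argument, as in~\cite{BX,FL}.

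\begin{corollary}[No polynomial removal]
Let $\cL$ be as in Theorem~\ref{thm:poly}. There is $c>0$ such that for all small $\eps>0$ and all $n\ge n(\eps)$, there are sets $A_1,\ldots,A_m\subseteq G_n$ whose product contains at least $\eps q^n$ disjoint solutions, but at most
\[
\exp\big(-c(\log 1/\eps)^{3/2}\big)\,q^{2n}
\]
solutions in total.
\end{corollary}

\begin{proof}
Choose $b$ so that the solutions of $\cL$ are defined by linear equations with polynomial coefficients of degree at most $b$, and so that some solution $w$ has all its entries nonzero polynomials of degree at most $b$. Let $S\subseteq G_{n_0}^m$ be the set of solutions arising from an induced matching given by Theorem~\ref{thm:poly}. Let $A_i$ consist of the elements of $G_n$ that are congruent modulo $t^{n_0+b}$ to the $i$-th entry of a member of $S$.

Take a solution in $A_1\times\cdots\times A_m$. Its residues have degree less than $n_0$ and satisfy the equations modulo $t^{n_0+b}$. Thus they satisfy the equations exactly, and so form a member of $S$. Since a solution is determined by the values of two non-proportional forms, there are at most $|S|q^{2(n-n_0)}\le q^{2n-n_0}$ solutions.

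On the other hand, the solutions $u+t^{n_0+b}gw$, with $u\in S$ and $g\in G_{n-n_0-2b}$, are disjoint and lie in $A_1\times\cdots\times A_m$. There are at least $q^{n-2b}\exp(-Cn_0^{2/3})$ of them. Take $n_0$ to be a small constant multiple of $(\log1/\eps)^{3/2}$.
\end{proof}

\begin{remark}
Let $T$ be a tensor on $G^m$, over any field, whose support is exactly the set of solutions of $\cL$. Then $T$ has a diagonal subtensor of size $\nu(\cL,G)$. Consider any notion of rank that does not increase on passing to subtensors and that equals the size on diagonal tensors. In the setting of Theorem~\ref{thm:poly} or Theorem~\ref{thm:generic}, its value on $T$ is at least $|G|^{1-o(1)}$. So no such rank of $T$ can give a power saving.
\end{remark}

\section{Main Proofs}

We first isolate the structure that all three theorems use.

\subsection{Layered Systems}

Let $\cL$ be a system of $m\ge2k$ forms in $k\ge2$ variables. Assume that the coordinate forms $x_1,\ldots,x_k$ occur among $L_1,\ldots,L_{2k}$.

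\begin{definition}[Layering]\label{def:layering}
A \emph{layering} of $\cL$ with widths $M_1,\ldots,M_\ell\ge2$ consists of the following data.
\begin{itemize}
\item Additive subgroups $U_{j,b}\subseteq V$ of size $M_j^2$, for $j\in[\ell]$ and $b\in[k]$, such that each sum $U_b=U_{1,b}+\cdots+U_{\ell,b}$ is direct. Put $\Omega=\prod_bU_b$ and $\Omega_j=\prod_bU_{j,b}$. Every $X\in\Omega$ is uniquely a sum of \emph{layers} $X_j\in\Omega_j$.
\item Bijections $z_j=(z_{j,1},\ldots,z_{j,2k}):\Omega_j\to Z_j^{2k}$, where $|Z_j|=M_j$.
\end{itemize}
We require the following for all $j\in[\ell]$ and $i\in[2k]$. If $X,X'\in\Omega$ agree in all layers before the $j$-th and $L_i(X)=L_i(X')$, then $z_j(X_j)$ and $z_j(X'_j)$ agree in positions $i$ and $i+1$ (modulo $2k$).
\end{definition}

Thus, once the earlier layers are known, the first $2k$ forms see the next layer as a cycle. Nothing is required of the remaining forms.

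\begin{proposition}\label{prop:layer}
If $\cL$ has a layering with widths $M_1,\ldots,M_\ell$, then it has an induced matching $\cM\subseteq\Omega$ with
\[
|\cM|\ge\frac{1}{1+\Delta}\prod_{j=1}^\ell M_j^2\exp\big(-O_k(\sqrt{\log M_j})\big),
\qquad\text{where }\Delta=(m-2k)\sum_{j=1}^\ell M_j^{2k-2}.
\]
\end{proposition}

\begin{proof}
Identify $Z_j$ with a cyclic group, and let $C_j\subseteq Z_j^{2k}$ be given by Lemma~\ref{lem:cycle}. Write $X_{<j}=(X_1,\ldots,X_{j-1})$. For each $j$ and each possible value of $X_{<j}$, choose $\rho_j(X_{<j})\in Z_j^{2k}$ uniformly and independently at random. Define
\[
\cC=\{X\in\Omega:\ z_j(X_j)-\rho_j(X_{<j})\in C_j\text{ for all }j\in[\ell]\}.
\]
Choosing the layers in order shows that $|\cC|=\prod_j|C_j|$ for every outcome.

\emph{The first $2k$ forms.} Suppose that $X\in V^k$ and $X^1,\ldots,X^{2k}\in\cC$ satisfy $L_i(X)=L_i(X^i)$ for $i\in[2k]$. We claim that
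\begin{equation}\label{eq:allequal}
X=X^1=\cdots=X^{2k}.
\end{equation}
Since the coordinate forms are among these forms, $X\in\Omega$. Assume inductively that $X,X^1,\ldots,X^{2k}$ agree in all layers before the $j$-th. Then $\rho_j$ takes the same value $\rho$ on all of them. Put $z=z_j(X_j)-\rho$ and $c^i=z_j(X^i_j)-\rho\in C_j$. By Definition~\ref{def:layering}, $z$ and $c^i$ agree in positions $i$ and $i+1$. Lemma~\ref{lem:cycle} gives $c^1=\cdots=c^{2k}=z$, so the $j$-th layers agree as well. This proves \eqref{eq:allequal}.

\emph{The remaining forms.} By \eqref{eq:allequal}, any subset of $\cC$ on which each of $L_{2k+1},\ldots,L_m$ is injective is an induced matching. Join two distinct elements of $\cC$ if one of these forms takes the same value on both. We bound the expected number of edges.

Fix $X\in\Omega$, $i>2k$ and $j\in[\ell]$. Consider the elements $X'\in\Omega$ that first differ from $X$ in layer $j$ and satisfy $L_i(X')=L_i(X)$. As $L_i\neq0$, one of the $k$ coordinates of $X'$ is determined by the others. So there are at most $\prod_{j'\ge j}M_{j'}^{2k-2}$ such elements. For each of them, the values $\rho_{j'}(X'_{<j'})$ with $j'>j$ are independent of each other and of the event $X\in\cC$. Hence
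\[
\Pr[X'\in\cC\mid X\in\cC]\le\prod_{j'>j}\frac{|C_{j'}|}{M_{j'}^{2k}}\le\prod_{j'>j}M_{j'}^{2-2k}.
\]
Conditioned on $X\in\cC$, the expected number of these $X'$ that lie in $\cC$ is therefore at most $M_j^{2k-2}$. Summing over $i$, $j$ and $X$ shows that the expected sum of the degrees is at most $\Delta|\cC|$. For some outcome the average degree is at most $\Delta$, and Tur\'an's theorem gives an independent set of size at least $|\cC|/(1+\Delta)$.
\end{proof}

To find layerings over finite fields, we pack the space with copies of a small subspace.

\begin{lemma}\label{lem:pack}
Let $\F$ be a finite field, let $|\F^n|=p^d$, and let $P\subseteq\F$ be an $\F_p$-subspace. If $h\dim P\le d$, then there are $g_1,\ldots,g_h\in\F^n$ such that $\sum_cu_cg_c\ne0$ for every nonzero $(u_1,\ldots,u_h)\in P^h$.
\end{lemma}

\begin{proof}
Choose the $g_c$ uniformly and independently. Each of the fewer than $p^d$ sums vanishes with probability $p^{-d}$.
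\end{proof}

\subsection{Two Variables: Proofs of Theorems~\ref{thm:poly} and~\ref{thm:field}}\label{sec:two}

\begin{lemma}\label{lem:chain}
Let $\cL$ be a system of $m$ forms in two variables whose first four forms are
\[
L_1=x,\qquad L_2=x+y,\qquad L_3=y,\qquad L_4=x+\lambda y.
\]
Let $\ell\ge1$, and let $A\subseteq V$ be an $\F_p$-subspace of size $M^2$, where $M>1$ is a power of $p$. Suppose that the map $(a_0,\ldots,a_\ell)\mapsto\sum_r\lambda^ra_r$ is injective on $A^{\ell+1}$, and call its image $W$. Then $\cL$ has an induced matching in $W^2$ of size at least
\[
\frac{M^{2\ell}\exp(-O(\ell\sqrt{\log M}))}{1+(m-4)\ell M^2}.
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:layer}, it suffices to find a layering inside $W^2$ with $\ell$ layers of width $M$. For $w_0,\ldots,w_{2\ell}\in A$, put
\[
x=\sum_{r=0}^{\ell}\lambda^rw_{2r},\qquad y=\sum_{r=0}^{\ell-1}\lambda^rw_{2r+1},
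\]
and set $w_{-1}=w_{2\ell+1}=0$. Then
\[
x+y=\sum_{r=0}^\ell\lambda^r(w_{2r}+w_{2r+1}),\qquad
x+\lambda y=\sum_{r=0}^\ell\lambda^r(w_{2r-1}+w_{2r}).
\]
By injectivity, the value of each form determines all the coefficients in its expansion. Consequently, once a neighbor of $w_a$ in the sequence is known, two of the forms each determine $w_a$:
\begin{equation}\label{eq:table}
\begin{array}{c|cc}
 & a\text{ even} & a\text{ odd}\\ \hline
w_{a-1}\text{ known} & L_4,\ L_1 & L_2,\ L_3\\
w_{a+1}\text{ known} & L_1,\ L_2 & L_3,\ L_4
\end{array}
\end{equation}
These are the four consecutive pairs of a cycle. To obtain all four in each layer, we read two copies of the sequence inward from both ends, one step out of phase.

Split $A=A'\oplus A''$ with $|A'|=|A''|=M$, and write $w_a=w'_a+w''_a$ accordingly. Table~\eqref{eq:table} applies to $w'$ and to $w''$ separately. Impose
\[
w'_{2\ell}=0,\qquad w''_0=0 .
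\]
For $j\in[\ell]$, let the $j$-th layer consist of the \emph{left} entries $w'_{j-1},w''_j$ and the \emph{right} entries $w'_{2\ell-j},w''_{2\ell+1-j}$. These layers partition the $4\ell$ free entries.

The two left entries of a layer have indices of opposite parity, and so do the two right entries. Thus two entries of each layer contribute to $x$ and two to $y$. Their contributions range over subgroups $U_{j,1},U_{j,2}\subseteq W$ of size $M^2$, and the sums over $j$ are direct. Identify $A'$ and $A''$ with a set $Z_j$, and let
\[
(z_{j,1},z_{j,2},z_{j,3},z_{j,4})=(\text{left even},\ \text{right even},\ \text{left odd},\ \text{right odd}).
\]
The left neighbor of each left entry, and the right neighbor of each right entry, belongs to layer $j-1$ if $j>1$ and is zero if $j=1$. So by \eqref{eq:table}, the earlier layers and the value of $L_i$ determine $z_{j,i}$ and $z_{j,i+1}$.
\end{proof}

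\restate{Theorem~\ref{thm:poly}}{If four forms of a system $\cL$ in two variables over $\F_q(t)$ have a cross-ratio outside $\F_q$, then $\nu(\cL,G_n)\ge q^n\exp(-Cn^{2/3})$.}

\begin{proof}
We may assume that $n$ is large. Change variables as in \eqref{eq:normal}, so that after reordering and scaling its forms, $\cL$ has the shape required by Lemma~\ref{lem:chain}. Choose a nonzero polynomial $f$ such that $f$ times each original form has polynomial coefficients in the new variables, say of degree at most $b$. If $\cM\subseteq G_{n-b}^2$ is an induced matching, then so is $f\cM$, and every original form maps $f\cM$ into $G_n$. It therefore suffices to find a large induced matching in $G_{n-b}^2$.

Write $\lambda=u/v$ with $u,v$ coprime polynomials, and let $D=\max(\deg u,\deg v)\ge1$. Put
\[
\ell=\lceil n^{1/3}\rceil,\qquad E=(\ell+1)D,\qquad h=\Big\lfloor\frac{n-b}{2E}\Big\rfloor .
\]
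The element $\lambda$ is transcendental over $\F_q$, and $t$ has degree $D$ over $\F_q(\lambda)$. Hence the polynomials $t^a\lambda^rv^\ell=t^au^rv^{\ell-r}$, for $0\le a<D$ and $0\le r\le\ell$, are linearly independent over $\F_q$. They all have degree less than $E$. It follows that
\[
A=\operatorname{span}_{\F_q}\{t^{cE+a}v^\ell:\ 0\le a<D,\ 0\le c<2h\}
\]
satisfies the hypothesis of Lemma~\ref{lem:chain}, with $M=q^{hD}$ and $W\subseteq G_{2hE}\subseteq G_{n-b}$. Finally,
\[
\log M=O(n^{2/3}),\qquad \ell\sqrt{\log M}=O(n^{2/3}),\qquad
M^{2\ell}=q^{2hE-2hD}=q^{n-O(n^{2/3})},
\]
and the lemma gives the required bound.
\end{proof}

\restate{Theorem~\ref{thm:field}}{If four forms of a system $\cL$ in two variables over $\F$ have a cross-ratio of degree $s$ over $\F_p$, then $\nu(\cL,\F^n)\ge N^{1-2/s}\exp(-C(\log N)^{2/3})$, with $1/s$ in place of $2/s$ when $m=4$.}

\begin{proof}
Normalize $\cL$ using \eqref{eq:normal}, and write $N=p^d$. We may assume that $s\ge2$ and that $d$ is large. Put
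\[
\ell=\min(s-1,\lceil d^{1/3}\rceil),\qquad h=\Big\lfloor\frac{d}{2(\ell+1)}\Big\rfloor .
\]
The elements $1,\lambda,\ldots,\lambda^\ell$ are linearly independent over $\F_p$. Apply Lemma~\ref{lem:pack} to their span to obtain $g_1,\ldots,g_{2h}$. Then $A=\operatorname{span}_{\F_p}(g_1,\ldots,g_{2h})$ satisfies the hypothesis of Lemma~\ref{lem:chain} with $M=p^h$. We have
\[
2h\le\frac d{\ell+1}\le\frac ds+d^{2/3},\qquad
2h\ell\ge d-\frac d{\ell+1}-2\ell,\qquad
\ell\sqrt h=O(d^{2/3}).
\]
So the numerator in Lemma~\ref{lem:chain} is at least $p^{d-d/s-O(d^{2/3})}$. The denominator equals $1$ if $m=4$, and is at most $p^{d/s+O(d^{2/3})}$ in general.
\end{proof}

\subsection{General Systems: Proof of Theorem~\ref{thm:generic}}\label{sec:generic}

\restate{Theorem~\ref{thm:generic}}{For $k\ge2$, $m\ge2k$ and $q=p^s$, all but a $q^{-1+o(1)}$ fraction of the systems of $m$ forms in $k$ variables over $\F_q$ satisfy $\nu(\cL,\F_q^n)\ge q^{(1-\eta)n}$ for all $n$, where $\eta=O_{p,m}(s^{-1/(k^2+1)})$.}

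Here the two ends of the sequence in Lemma~\ref{lem:chain} are replaced by two gradings of a polynomial ring. Each grading pairs up the first $2k$ forms, and the two pairings together form a cycle.

\begin{proof}
Assume that $s$ is large, and put $e=k^2$ and $B=\lfloor s^{1/(e+1)}\rfloor$. Then $(B+1)^e=O(s/B)$ and $B^3\le s$. Implied constants depend only on $p$ and $m$.

\emph{The exceptional systems.} Choose all coefficients uniformly at random. With probability $1-O(1/q)$, all the forms are nonzero and the first $k$ are linearly independent. When the first $k$ are independent, we take them as the variables $x_1,\ldots,x_k$. The next $k$ forms then become
\[
y_a=\sum_{b=1}^k\theta_{ab}x_b\qquad(a\in[k]),
\]
where the matrix $(\theta_{ab})$ is uniformly distributed. We require that the $(B+1)^e$ monomials in the $\theta_{ab}$ with all exponents at most $B$ be linearly independent over $\F_p$. A given nontrivial relation is a polynomial of degree at most $eB$, so by the Schwartz--Zippel lemma it holds with probability at most $eB/q$. There are at most $p^{(B+1)^e}=q^{o(1)}$ relations. Hence the total failure probability is at most $q^{-1+o(1)}$. Fix a system that meets these requirements. In particular, every $\theta_{ab}$ is nonzero.

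\emph{The layers.} Let $d=sn$ and $h=\lfloor d/(2(B+1)^e)\rfloor\ge1$. By Lemma~\ref{lem:pack}, there are vectors $g_{\sigma,c}\in\F_q^n$, for $\sigma\in\{0,1\}$ and $c\in[h]$, such that the vectors
\begin{equation}\label{eq:basis}
\mu\,g_{\sigma,c}\qquad(\mu\text{ a monomial with all exponents at most }B)
\end{equation}
are linearly independent over $\F_p$. Read the indices $a,b$ modulo $k$. We say that $\mu g_{\sigma,c}$ has \emph{type} $\sigma$, and we define its \emph{weight} to be the total degree of $\mu$ in those $\theta_{ab}$ with $b\ne a+\sigma$.

Let $\ell=(e-k)(B-1)+1$. For $j\in[\ell]$, let $W_j^\sigma$ be the $\F_p$-span of the vectors \eqref{eq:basis} of type $\sigma$ and weight $j-1$ in which all exponents are at most $B-1$. By symmetry, $W_j^0$ and $W_j^1$ have the same size $M_j\ge p$. Identify both with a set $Z_j$. Put $U_{j,b}=W_j^0\oplus W_j^1$ for every $b$, and for $X\in\Omega$ write
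\[
x_b=\sum_{j=1}^\ell\big(x_{b,j}^0+x_{b,j}^1\big),\qquad x^\sigma_{b,j}\in W_j^\sigma .
\]
Order the first $2k$ forms as $x_1,y_1,x_2,y_2,\ldots,x_k,y_k$, and let
\[
z_j=\big(x^1_{1,j},\,x^0_{1,j},\,x^1_{2,j},\,x^0_{2,j},\ldots,x^1_{k,j},\,x^0_{k,j}\big).
\]

We check that this is a layering. By taking differences, it suffices to consider $X\in\Omega$ whose layers before the $j$-th vanish. If $x_b=0$, then $x^1_{b,j}=x^0_{b,j}=0$, as required. Suppose next that $y_a(X)=0$. Each product $\theta_{ab}x^\sigma_{b,j'}$ is a combination of vectors \eqref{eq:basis} of type $\sigma$. Their weight is $j'-1$ if $b=a+\sigma$, and is $j'$ otherwise. Only layers $j'\ge j$ occur, so the part of $y_a(X)$ of type $\sigma$ and weight $j-1$ is exactly
\[
\theta_{a,a+\sigma}\,x^\sigma_{a+\sigma,j}.
\]
This part must vanish for both values of $\sigma$. Hence $x^0_{a,j}=x^1_{a+1,j}=0$, and these are the two positions of $z_j$ assigned to $y_a$.

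\emph{The size.} The main term in Proposition~\ref{prop:layer} satisfies
\[
\log_p\prod_jM_j^2=2hB^e\ge\big(d-2(B+1)^e\big)\Big(\frac B{B+1}\Big)^e=d-O(d/B).
\]
Among monomials of a given weight, one exponent is determined by the others. Thus $\log_pM_j\le hB^{e-1}\le d/B$. Since $\ell\le eB$ and $B^3\le d$, we obtain
\[
\sum_j\sqrt{\log M_j}=O(\sqrt{dB})=O(d/B),\qquad \log(1+\Delta)=O(d/B).
\]
Proposition~\ref{prop:layer} now gives $\nu(\cL,\F_q^n)\ge p^{d-O(d/B)}$, as claimed.
\end{proof}

\end{document}
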